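\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\h}{\hat{h}}
\newcommand{\hlambda}{\hat{\lambda}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Wcal}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\title{Canonical heights for $z^d+c$: the optimal exponent in the number of bad places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\phi(z)=z^d+c$ be defined over a number field $K$, with $S$ places that are archimedean or of bad reduction. We show that every wandering point $\alpha\in K$ satisfies $h(c)\leq CS(\log 3S)^{10}(\h_\phi(\alpha)+1)$, where $C$ depends only on $d$. The exponent of $S$ cannot be lowered. We obtain the same dependence on the degree of an algebraic point and, when $h(c)\gg S\log 3S$, a bound $(1+o(1))\log_d S$ for the length of a finite orbit. We also show that over a fixed field the $abc$ conjecture removes the dependence on $S$.
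\end{abstract}

Let $K$ be a number field, let $d\geq 2$, and let $\phi(z)=z^d+c$ with $c\in K$. The canonical height $\h_\phi(\alpha)=\lim d^{-k}h(\phi^k(\alpha))$ is positive exactly when $\alpha$ is \emph{wandering}, that is, has infinite orbit. A conjecture of Silverman \cite[p.~221]{ads}, modelled on Lang's conjecture for elliptic curves, predicts that
\begin{equation}\label{conj}
\h_\phi(\alpha)\geq C(d,K)\max\{h(c),1\},\qquad C(d,K)>0,
\end{equation}
for all wandering $\alpha\in K$.

Following Ingram \cite{ingram}, call a normalized non-archimedean valuation $v$ of \emph{Type II} if $v(c)$ is a negative multiple of $d$. Let $S=r+s$, where $r$ counts the archimedean places of $K$ and $s$ counts those of Type II. Ingram proved that if the first $N$ iterates of $\alpha\in K$ are distinct, then $\h_\phi(\alpha)\geq d^{-N-2}(h(c)-O_d(1))$, where $N$ is exponential in $S$. The coefficient of $h(c)$ is thus doubly exponentially small. Looper \cite{looper1} obtained a lower bound for arbitrary polynomials. Benedetto \cite{benedetto} bounded the number of pre-periodic points of a polynomial by $O(S\log S)$, and Yap \cite{yap} proved the same bound for the points of small height of a rational map (in both results $S$ includes all bad places). Applied along an orbit, Yap's theorem gives a coefficient $\exp(-O(S\log S))$. We show that the correct coefficient is $1/S$, up to a power of $\log S$.

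\begin{theorem}\label{first}
There is a constant $C$, depending only on $d$, such that for every number field $K$, every $c\in K$ and every wandering point $\alpha\in K$,
$$\h_\phi(\alpha)\geq \frac{h(c)}{CS(\log 3S)^{10}}-1.$$
The term $-1$ may be omitted if $h(c)\geq CS(\log 3S)^2$. Moreover, for each $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $d$ and $\epsilon$, such that
$$\h_\phi(\alpha)\geq \frac{h(c)}{C_\epsilon S^{1+\epsilon}}\qquad\text{whenever}\quad h(c)\geq C_\epsilon S\log 3S.$$
\end{theorem}

This follows from a more precise statement, which also covers algebraic points and finite orbits.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $d$, with the following property. Let $c\in K$, and let $\alpha\in\overline{K}$ have degree $D$ over $K$. Let $S$ be the number of places of $K$ which are archimedean or lie below a Type II place of $K(\alpha)$, and set
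$$\ell=\log(3DS),\qquad N=\left\lfloor\log_d\left(CDS\ell^{10}\right)\right\rfloor.$$
Then either $\phi^i(\alpha)=\phi^j(\alpha)$ for some $0\leq i<j\leq N$, or
$$\h_\phi(\alpha)\geq\frac{1}{d^{N+\kappa}}\left(h(c)-\frac{CS\ell^2}{\kappa}\right)$$
for every integer $1\leq\kappa\leq\ell$.
\end{theorem}

Thus $N=(1+o(1))\log_d(DS)$, and examples in Section~\ref{last} show that the leading term cannot be reduced. For $c\in\ZZ$, the theorem gives the Lehmer-type bound $\h_\phi(\alpha)\gg_{d,\epsilon} D^{-1-\epsilon}\log|c|$ for wandering points of every degree $D$ up to a fixed power of $|c|$. Mello \cite{mello} has obtained the exponent $1+o(1)$ for all $D$ when $d$ is a prime power and $c$ is integral, with constants depending on $c$.

These results do not prove \eqref{conj}. They are sharp among bounds which, like Ingram's, depend on $K$ only through $S$. They also say nothing when $h(c)$ is below a certain multiple of $S\log 3S$, and there we do not improve the earlier bounds. For fields of bounded degree one always has $h(c)\gg s\log(s+1)$, so this is the range in which $h(c)$ is within a constant factor of the least size that its bad primes allow.

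Over a fixed field, R.~Zhang \cite{zhang} has proved uniform boundedness of pre-periodic points for $d\geq4$. His argument uses units attached to periodic points, and does not bound the heights of wandering points. Ingram asked whether \eqref{conj} follows from the $abc$ conjecture, and Looper \cite{looper3} deduced it from a higher-dimensional generalization of that conjecture. Combining her strategy with our local estimates, we find that the usual form suffices.

\begin{theorem}\label{abc}
Let $d\geq 2$. If the $abc$ conjecture holds for the field $K(\mu_d)$, then \eqref{conj} holds for all $c\in K$ and all wandering $\alpha\in K$.
\end{theorem}

A proof of the $abc$ conjecture over number fields, attributed to OpenAI, is invoked in \cite{h10}. We have not examined that proof, and so we retain the hypothesis. Theorems~\ref{first} and~\ref{main} are unconditional.

The proof of Theorem~\ref{main} is a form of Runge's method (see \cite{bombieri}) on the surface of pairs $(c,\alpha)$. At a place where $c$ is large and the orbit of $\alpha$ is slow to escape, the first $m$ iterates follow one of $d^m$ itineraries. When $d^m$ is somewhat larger than $DS$, few of these occur, and there is a polynomial in $c^{1/d}$ and $\alpha$ which is small along all that do. The product formula then bounds $h(c)$, provided that this polynomial does not vanish at our point.

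Most of the work goes into this proviso. We need to know that a curve on which the canonical height is very small, and on which the first $m$ iterates are distinct, has degree nearly $d^m$. We prove this in Section~\ref{curves} by comparing two estimates for its genus, one from a discriminant and one from braid monodromy.

\section{Valuations and heights}

Implied constants depend only on $d$, unless indicated otherwise. Choose $\tau$ with $\tau^d=-c$, and write $\alpha_k=\phi^k(\alpha)$. Let $L$ be a number field containing $\tau$, $\alpha$ and the group $\mu_d$ of $d$th roots of unity. For a place $v$ of $L$, let $|\cdot|_v$ extend the standard absolute value on $\QQ$, and put
$$n_v=\frac{[L_v:\QQ_v]}{[L:\QQ]},\quad \lambda_v(z)=\log\max\{1,|z|_v\},\quad \hlambda_v(z)=\lim_{k\to\infty}\frac{\lambda_v(\phi^k(z))}{d^k}.$$
Then $h=\sum n_v\lambda_v$ and $\h_\phi=\sum n_v\hlambda_v$. Set
$$(b_v,\rho_v)=\begin{cases}(2,\,1/8)&\text{if $v$ is archimedean,}\\ (1,\,|d|_v^2)&\text{otherwise,}\end{cases}\qquad \delta_v=\log(b_v/\rho_v),$$
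so that $\sum n_v\delta_v=\log(16d^2)$.

\begin{definition}
Let $R\geq1$. The place $v$ is \emph{$R$-deep} if $|\tau|_v>b_v/\rho_v$ and $|\alpha_k|_v\leq b_v|\tau|_v$ for $0\leq k\leq R$.
\end{definition}

\begin{lemma}\label{shallow}
If $v$ is not $R$-deep, then for $0\leq k\leq R$,
$$\lambda_v(\tau)\leq d^R\hlambda_v(\alpha)+\delta_v\qquad\text{and}\qquad\lambda_v(\alpha_k)\leq d^R\hlambda_v(\alpha)+2\delta_v.$$
If $v$ is $R$-deep and non-archimedean, then $|\alpha|_v=|\tau|_v>1$.
\end{lemma}

\begin{proof}
If $|z|_v>b_v\max\{1,|\tau|_v\}$, then $|\phi(z)|_v/b_v\geq(|z|_v/b_v)^d$. Iterating, we get $\hlambda_v(z)\geq\lambda_v(z)-\log b_v>\lambda_v(\tau)$. If $v$ is not $R$-deep, then either $\lambda_v(\tau)\leq\delta_v$ or this applies to some $\alpha_k$ with $k\leq R$, which proves the first inequality. We have also shown that
$$\lambda_v(z)\leq\max\{\lambda_v(\tau),\hlambda_v(z)\}+\log b_v$$
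for all $z$, which gives the second. The last claim follows from $|\alpha^d-\tau^d|_v\leq|\tau|_v<|\tau|_v^d$.
\end{proof}

We will also need the iterates as polynomials. Define $X_k\in\ZZ[T,X]$ by
$$X_0=X,\qquad X_{k+1}=X_k^d-T^d,$$
so that $X_k(\tau,\alpha)=\alpha_k$. For an integer $e=\sum e_kd^k\geq0$ written in base $d$, put
$$B_e=\prod_k X_k^{e_k},\qquad |e|=\sum_k e_k.$$
Throughout, \emph{monic} means monic in $X$. Since $B_e$ is monic of degree $e$, the products $T^aB_e$ form a basis of $\CC[T,X]$. Let $\|F\|$ be the largest value of $a+|e|$ occurring in the expansion of $F$ in this basis. Replacing $X_k^d$ by $X_{k+1}+T^d$ never raises the total degree of an expression in $T,X_0,X_1,\ldots$, and hence $\|FF'\|\leq\|F\|+\|F'\|$. The use of the $B_e$ in Vandermonde determinants is due to Benedetto \cite{benedetto}; see also \cite{baker,mello}.

\section{The deep places}\label{local}

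The inverse branches of $\phi$ are described by the binomial series
$$\psi(t,z)=(1+t^{d-1}z)^{1/d}=\sum_{j\geq0}\binom{1/d}{j}(t^{d-1}z)^j.$$
Suppose that $|t|_v\leq\theta\rho_v$ and $|z|_v,|z'|_v\leq b_v^2$, where $\theta\leq1$, and $\theta<1$ if $v$ is non-archimedean. Then the series converges, and
\begin{equation}\label{contract}
0<|\psi(t,z)|_v\leq b_v,\qquad|\psi(t,z)-\psi(t,z')|_v\leq b_v^{-1}\theta^{d-1}|z-z'|_v.
\end{equation}
For non-archimedean $v$ this holds because $d^{2j}\binom{1/d}{j}\in\ZZ$. For archimedean $v$ we have $|t^{d-1}z|_v\leq1/2$, and so $|\partial\psi/\partial z|_v\leq|t|_v^{d-1}$.

Let $v$ be $R$-deep, and put $z_k=\alpha_k/\tau$ and $\theta_v=(\rho_v|\tau|_v)^{-1}<b_v^{-1}$. As $z_k^d=1+\tau^{1-d}z_{k+1}$, there are unique $w_k\in\mu_d$ with
\begin{equation}\label{itinerary}
z_k=w_k\,\psi(1/\tau,z_{k+1})\qquad(0\leq k<R).
\end{equation}
We call the word $(w_0,\ldots,w_{R-1})$ the \emph{itinerary} at $v$.

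Fix integers $m,\kappa\geq1$, and set
$$R=m+\kappa,\qquad M=(d-1)m.$$
To any word $w\in\mu_d^R$ we attach formal series in $t$ and $u$, by descending recursion:
\begin{align*}
Y_R&=0, & Y_k&=w_k\,\psi(t,Y_{k+1})\quad(m\leq k<R),\\
Z_m&=Y_m+u, & Z_k&=w_k\,\psi(t,Z_{k+1})\quad(0\leq k<m).
\end{align*}
These lie in $\ZZ[\mu_d][u][[t/d^2]]$. For $F\in\CC[T,X]$ let
$$F_w=F(1/t,Z_0/t)\in\CC[u]((t)),$$
and let $\ord_w F$ be the least value of $i+\kappa j$ over the monomials $t^iu^j$ occurring in $F_w$. This order is additive on products. Since $(X_k)_w=Z_k/t$ for $k\leq m$, we have $\ord_wF\geq-\|F\|$ whenever $\deg_XF<d^{m+1}$.

Let $V$ be the $\CC$-span of the $T^aB_e$ with $e<d^{m+1}$ and $a+|e|\leq 2M$. For such a basis element, write
$$t^{2M}(T^aB_e)_w=t^{2M-a-|e|}\prod_k Z_k^{e_k}=\sum_{i,j\geq0}\gamma_{ij}t^iu^j.$$
Then
\begin{equation}\label{coefficients}
d^{2i}\gamma_{ij}\in\ZZ[\mu_d],\qquad |\gamma_{ij}|_v\leq b_v^{4M}\rho_v^{-i}\quad\text{for all }v.
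\end{equation}
At archimedean places this is Cauchy's estimate, since by \eqref{contract} each $Z_k$ is holomorphic and bounded by $4$ for $|t|_v\leq1/8$, $|u|_v\leq1$.

If $F\in V$ has coordinates in $\ZZ[\mu_d]$, let $|F|_v$ be the sum of their absolute values when $v$ is archimedean, and let $|F|_v=1$ otherwise.

\begin{lemma}\label{liouville}
Let $F\in V$ have coordinates in $\ZZ[\mu_d]$. Suppose that $F(\tau,\alpha)\neq0$, and that $\ord_wF\geq M$ for the itinerary $w$ at every $R$-deep place. Then
$$\frac1d h(c)\leq 3d^R\h_\phi(\alpha)+\frac1M\max_v\log|F|_v+9\log(16d^2).$$
\end{lemma}

\begin{proof}
By the product formula, it is enough to show for each $v$ that
\begin{equation}\label{eachplace}
\log|F(\tau,\alpha)|_v+M\lambda_v(\tau)\leq 3Md^R\hlambda_v(\alpha)+\log|F|_v+9M\delta_v.
\end{equation}
If $v$ is not $R$-deep, this follows from Lemma~\ref{shallow}, because $\|F\|\leq2M$.

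Let $v$ be $R$-deep, and put $u_v=z_m-Y_m(1/\tau)$. Applying \eqref{contract} $\kappa$ times gives $|u_v|_v\leq\theta_v^\kappa$, and \eqref{itinerary} gives $Z_k(1/\tau,u_v)=z_k$ for $k\leq m$. So $\tau^{-2M}F(\tau,\alpha)$ is the value of $t^{2M}F_w$ at $(1/\tau,u_v)$. By \eqref{coefficients}, the term in $t^iu^j$ has absolute value at most $|F|_vb_v^{4M}\theta_v^{i+\kappa j}$, and only terms with $i+\kappa j\geq3M$ occur. In the archimedean case $\theta_v<1/2$, so the sum of $\theta_v^{i+\kappa j}$ over these terms is at most $4(2\theta_v)^{3M}$. In both cases,
$$|F(\tau,\alpha)|_v\leq|F|_v\,b_v^{7M+2}\rho_v^{-3M}|\tau|_v^{-M},$$
which implies \eqref{eachplace}.
\end{proof}

\section{Curves of small height}\label{curves}

Let $\Omega$ be an algebraic closure of $\CC((1/T))$, and extend the degree function on $\CC[T]$ to $\Omega$. For $\beta\in\Omega$, write $\beta_k=X_k(T,\beta)$. If $\deg\beta>1$ then $\deg\beta_k=d^k\deg\beta$, and if $\deg\beta<1$ then $\deg\beta_1=d$. So the limit $\hlambda(\beta)=\lim d^{-k}\deg\beta_k$ exists and is non-negative, and
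\begin{equation}\label{degree}
1-\hlambda(\beta)\leq\max\{0,\deg\beta\}\leq1+\hlambda(\beta).
\end{equation}
For monic $A\in\CC[T,X]$, let
$$\eta(A)=\sum_{A(T,\beta)=0}\hlambda(\beta),$$
with the roots counted with multiplicity. Resultants and discriminants are taken with respect to $X$. The third estimate below adapts the determinant of Cantor and Straus \cite{cs}.

\begin{lemma}\label{vandermonde}
\begin{enumerate}
\item[(a)] If $F$ is monic, then $\eta(F)\leq\|F\|$.
\item[(b)] If $\gamma^{(1)},\ldots,\gamma^{(n)}\in\Omega$, then
$$\sum_{i<j}\deg(\gamma^{(i)}-\gamma^{(j)})\leq\frac{d-1}{2}\,n\lceil\log_dn\rceil+n\sum_i\hlambda(\gamma^{(i)}).$$
\item[(c)] Let $A$ be monic and irreducible of degree $n$, not dividing $X_k-X$. For an integer $\mu\geq1$, put $n'=n+\mu d^k$. Then
$$\mu\deg\Res(A,X_k-X)\leq(d-1)\lceil\log_dn'\rceil(n+\mu^2d^k)+n'\eta(A).$$
\end{enumerate}
\end{lemma}

\begin{proof}
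(a) A root $\gamma$ of $X_k$ has $\deg\gamma_i\leq1$ for all $i\leq k$. So for large $k$,
$$\sum_{F(T,\beta)=0}\deg\beta_k=\deg\Res(F,X_k)=\sum_{X_k(T,\gamma)=0}\deg F(T,\gamma)\leq d^k\|F\|.$$
Now divide by $d^k$ and let $k\to\infty$.

(b) The left side is the degree of $\det(B_e(T,\gamma^{(i)}))_{0\leq e<n,\,i}$. By \eqref{degree},
\begin{equation}\label{entry}
\deg B_e(T,\gamma)\leq|e|+e\hlambda(\gamma).
\end{equation}
Each of the $\lceil\log_dn\rceil$ digits of $e$ has mean at most $(d-1)/2$ over $0\leq e<n$, and the claim follows.

(c) The polynomial $Q=X_k-X$ is separable, as one sees by setting $T=0$. Form the square matrix with columns indexed by $0\leq e<n'$, with one row $(B_e(T,\beta))$ for each root $\beta$ of $A$, and with rows $(\partial_X^iB_e(T,\gamma)/i!)$, $0\leq i<\mu$, for each root $\gamma$ of $Q$. Its determinant is a confluent Vandermonde determinant, whose square is
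$$\pm\disc(A)\Res(A,Q)^{2\mu}\disc(Q)^{\mu^2}.$$
The determinant therefore has degree at least $\mu\deg\Res(A,Q)$.

Put $M'=(d-1)\lceil\log_dn'\rceil$. By \eqref{entry}, the entries in the row of $\beta$ have degree at most $M'+n'\hlambda(\beta)$. Since $\partial_XX_l=d^l(X_0\cdots X_{l-1})^{d-1}$, we have $\|\partial_X^iB_e\|\leq(i+1)M'$. All iterates of a root of $Q$ have degree at most $1$, so the entries of the remaining $\mu d^k$ rows have degree at most $\mu M'$. Adding these bounds gives (c).
\end{proof}

The next lemma is a Mason--Stothers inequality whose constant is independent of the number of functions. Its proof follows the pattern of the Milnor--Wood inequality and of the topological proof of Szpiro's inequality in \cite{abkp}.

We use Malyutin's twist number, or fractional Dehn twist coefficient (\cite{malyutin}; see also \cite{feller}). For $n\geq2$, this is a real-valued function $\omega$ on the braid group on $n$ strands such that
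$$|\omega(xy)-\omega(x)-\omega(y)|\leq1,\qquad\omega(x^k)=k\omega(x)\quad(k\in\ZZ).$$
It takes the value $1$ on the central full twist $\Delta^2$, and it vanishes on the braid group of the first $n-1$ strands. The displayed properties imply that $\omega$ is invariant under conjugation, is additive on commuting elements, and is at most $1$ on commutators. Call a braid \emph{split} if it is conjugate to two braids on fewer strands placed side by side. The two parts commute, and each is conjugate to a braid on the first $n-1$ strands, so $\omega$ vanishes on split braids.

\begin{lemma}\label{braid}
Let $y_1,\ldots,y_q$ be distinct non-zero meromorphic functions on a compact Riemann surface $\Ccal$ of genus $g$. Let $\Sigma\subset\Ccal$ be a finite non-empty set containing the zeros and poles of all $y_i$ and the zeros of all $y_i-y_j$, $i\neq j$. Then
$$\sum_{p\in\Ccal}\max_i\ord_p(y_i)\leq2g-1+\#\Sigma.$$
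\end{lemma}

\begin{proof}
The functions $u_0=0$ and $u_i=1/y_i$ take distinct finite values at each point of $\Ccal\setminus\Sigma$. They therefore define a homomorphism from $\pi_1(\Ccal\setminus\Sigma)$ to the braid group on $q+1$ strands.

Let $p\in\Sigma$, let $a_p=\max_i\ord_p(y_i)$, and let $z$ be a local coordinate at $p$. The functions $z^{a_p}u_i$ are holomorphic at $p$, and their values there are not all equal. Some real line in $\CC$ avoids these values and separates them into two non-empty sets. Hence the $z^{a_p}u_i$ trace a split braid along a small loop around $p$. The braid traced by the $u_i$ is this one multiplied by $\Delta^{-2a_p}$.

The defining relation of $\pi_1(\Ccal\setminus\Sigma)$ now expresses $\Delta^{2\sum a_p}$ as a product of $g$ commutators and $\#\Sigma$ split braids. Applying $\omega$ gives $\sum a_p\leq g+(g+\#\Sigma-1)$.
\end{proof}

Let $A$ be monic and irreducible of degree $n\geq1$, with a root $\beta$. Let $A_k$ be the minimal polynomial of $\beta_k$ over $\CC(T)$, let $n_k$ be its degree, and put $\sigma_k=d^kn_k/n$. Each root of $A_k$ is the image of $n/n_k$ roots of $A$, and $1\leq n_k/n_{k+1}\leq d$. Thus
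\begin{equation}\label{sigma}
\eta(A_k)=\sigma_k\eta(A),\qquad\sigma_0=1,\qquad\sigma_k\leq\sigma_{k+1}\leq d\sigma_k.
\end{equation}

\begin{proposition}\label{curveheight}
There is an integer $j_0\geq1$, depending only on $d$, with the following property. Let $a=\lceil\log_dn\rceil$, and let $j\geq j_0$ be an integer with $d^j\geq a$. If $\beta_0,\ldots,\beta_{a+7j}$ are distinct, then $\eta(A)>d^{-7j}$.
\end{proposition}

\begin{proof}
Suppose that $\eta=\eta(A)\leq d^{-7j}$. Put $q=a+j$ and $i=6j$. Then $q\leq2d^j$ and $d^{q+i}\eta\leq d^a<dn$.

Let $\Ccal$ be the compact Riemann surface with function field $\CC(T,\beta)$, and let $g$ be its genus. Call $p\in\Ccal$ \emph{finite} if it is not a pole of $T$. The $\beta_k$ are regular at finite points. For $k<l\leq q+i$, put
$$G(k,l)=\sum_{p\text{ finite}}\ord_p(\beta_l-\beta_k)=\deg\Res(A,X_l-X_k).$$
By \eqref{degree} we have $0\leq G(k,l)\leq n+d^l\eta\ll n$. Since $X_l-X_k$ divides $X_{l+1}-X_{k+1}$, we also have
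\begin{equation}\label{persist}
\ord_p(\beta_l-\beta_k)\leq\ord_p(\beta_{l+1}-\beta_{k+1})\qquad(p\text{ finite}).
\end{equation}
We estimate $\Gamma=\sum_{0\leq k<q}G(k,q)$ from both sides.

\medskip\noindent\emph{The lower bound.} By \eqref{degree}, the number of poles of $\beta_k$, counted with multiplicity, lies between $n-d^k\eta$ and $n+d^k\eta$. In particular $\beta_0,\ldots,\beta_{q-1}$ are non-zero, and their total number $Z$ of zeros, with multiplicity, is at least $qn-O(n)$.

We apply Lemma~\ref{braid} to the functions
$$\beta_k^d=\beta_{k+1}+T^d\qquad(0\leq k<q).$$
By \eqref{persist}, we may take $\Sigma$ to consist of the poles of $T$, the zeros of the $\beta_k$, and the finite zeros of the $\beta_q-\beta_k$, for $k<q$. Thus $\#\Sigma\leq n+Z+\Gamma$.

Let $p$ be finite, and choose $l<q$ with $\ord_p\beta_l$ maximal. For every other $k<q$,
$$\ord_p\beta_k\leq\ord_p(\beta_l-\beta_k)\leq\ord_p(\beta_q-\beta_{q-|l-k|}).$$
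Each value of $|l-k|$ occurs at most twice, so
$$\max_{k<q}\ord_p\beta_k\geq\sum_{k<q}\ord_p\beta_k-2\sum_{k<q}\ord_p(\beta_q-\beta_k).$$
At a pole $p$ of $T$, at most one $\beta_k$ vanishes, since all later iterates then have poles. There we have
$$\max_{k<q}\ord_p\beta_k\geq\sum_{k<q}\max\{0,\ord_p\beta_k\}+\min\{0,\ord_p\beta_0\}.$$
Summing over $p$, Lemma~\ref{braid} gives
$$d(Z-2\Gamma-2n)\leq2g-1+n+Z+\Gamma.$$
On the other hand, the Riemann--Hurwitz formula and Lemma~\ref{vandermonde}(b) give
$$2g-2\leq\deg\disc(A)\leq(d-1)an+2n.$$
Since $Z\geq(a+j)n-O(n)$, the terms $(d-1)an$ cancel, leaving
\begin{equation}\label{gammalower}
jn\ll\Gamma+n.
\end{equation}

\medskip\noindent\emph{The upper bound.} We divide the indices $k<q$ into three classes.

First suppose that $\sigma_k\geq d^{5j}$. Apply Lemma~\ref{vandermonde}(c) to $A_k$ and $X_{q-k}-X$, with $\mu=\lfloor\sigma_kd^{-3j}\rfloor\geq d^{2j}$. We have $\mu d^{q-k}\leq n_kd^{1-2j}$, so $n'\leq2n_k$ and $\lceil\log_dn'\rceil\leq a+1\leq 2d^j$. Therefore
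$$G(k,q)=\frac{n}{n_k}\deg\Res(A_k,X_{q-k}-X)\ll nd^j\left(\frac1\mu+d^{-2j}\right)+\frac{n\sigma_k\eta}{\mu}\ll nd^{-j}.$$

Next suppose that $\sigma_{k+i}<d^{5j}$. For $k'<l<q+i$, the extension $\CC(T,\beta_{k'})/\CC(T,\beta_{k'+1})$ is a Kummer extension, and its automorphisms fix $\beta_l$. So in the factorization
$$\beta_{l+1}-\beta_{k'+1}=\prod_{\zeta\in\mu_d}(\beta_l-\zeta\beta_{k'}),$$
at least $n_{k'}/n_{k'+1}$ factors have the same norm to $\CC(T)$ as $\beta_l-\beta_{k'}$. The norms of the other factors are non-zero polynomials. It follows that $G(k'+1,l+1)\geq(n_{k'}/n_{k'+1})G(k',l)$. Using this $i$ times,
$$G(k,q)\leq\frac{n_{k+i}}{n_k}G(k+i,q+i)\ll nd^{-i}\frac{\sigma_{k+i}}{\sigma_k}\leq nd^{-j}.$$
As $q\leq2d^j$, the first two classes contribute $O(n)$ to $\Gamma$.

The remaining indices satisfy $\sigma_k<d^{5j}\leq\sigma_{k+i}$. By \eqref{sigma} they form a set $I$ of at most $i$ consecutive integers. The set
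$$I'=\{k+b:\ k\in I\cup\{q\},\ 0\leq b\leq i\}$$
has at most $3i+1$ elements, and the pairs $(k+b,q+b)$ with $k\in I$ and $0\leq b\leq i$ are distinct. Use \eqref{persist}, and then apply Lemma~\ref{vandermonde}(b) to the iterates indexed by $I'$ of each root of $A$. This gives
$$(i+1)\sum_{k\in I}G(k,q)\leq\sum_{\substack{k,l\in I'\\k<l}}G(k,l)\ll ni\log i+i\sum_{l\leq q+i}d^l\eta\ll ni\log i.$$

Altogether $\Gamma\ll n\log(6j)$, which contradicts \eqref{gammalower} once $j_0$ is large.
\end{proof}

\section{Auxiliary polynomials}

We keep the notation $m,\kappa,R,M,V$ of Section~\ref{local}. Let $V_0$ be the $\CC$-span of the $B_e$ with $e<d^m$. Each non-zero $F\in V_0$ is a constant multiple of a monic polynomial, and has $\|F\|\leq M$.

\begin{lemma}\label{hilbert}
Let $A$ be monic and irreducible, dividing no $X_l-X_k$ with $k<l\leq m$. Then the image of $V_0$ in $\CC[T,X]/(A)$ has dimension $\gg d^m/m^8$.
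\end{lemma}

\begin{proof}
We use the notation of Proposition~\ref{curveheight}, with $j=\max\{j_0,\lceil\log_dm\rceil\}$, so that $d^j\ll m$. The dimension is at least $\min\{n,d^m\}$, which suffices if $a+7j>m$. Otherwise the proposition applies, and $\eta(A)\gg m^{-7}$.

Let $k<m$ be the least index with $\eta(A_k)>M$, and put $k=m$ if there is none. The elements $B_e(T,\beta_k)$ with $e<d^{m-k}$ are linearly independent over $\CC$. This is trivial if $k=m$. If $k<m$, a relation would give a monic multiple $F\in V_0$ of $A_k$, and then $\eta(A_k)\leq\eta(F)\leq M$ by Lemma~\ref{vandermonde}(a).

The elements $B_{e'}(T,\beta)$ with $e'<n/n_k$ are linearly independent over $\CC(T,\beta_k)$. Since $n/n_k\leq d^k$, we have
$$B_{e'}(T,\beta)B_e(T,\beta_k)=B_{e'+d^ke}(T,\beta).$$
The dimension is therefore at least $(n/n_k)d^{m-k}=d^m/\sigma_k$. Finally, either $k=0$ and $\sigma_k=1$, or $\sigma_k\leq d\sigma_{k-1}\leq dM/\eta(A)\ll m^8$.
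\end{proof}

For a set of words $\Wcal\subseteq\mu_d^R$, let
$$W=\{F\in V:\ \ord_wF\geq M\text{ for all }w\in\Wcal\}.$$

\begin{lemma}\label{surjective}
There is a constant $C_1\geq1$, depending only on $d$, with the following property. Let $P_1,\ldots,P_{D'}\in\CC^2$ be distinct points on a line $T=\tau$, at each of which $X_0,\ldots,X_m$ take distinct values. If
$$d^m\geq C_1m^{10}\max\{\#\Wcal,D'\},$$
then evaluation at these points maps $W$ onto $\CC^{D'}$.
\end{lemma}

\begin{proof}
Let $W_0$ consist of the $F\in V_0$ with $\ord_wF\geq2M$ for all $w\in\Wcal$. The conditions say that $t^MF_w$ has no term $t^iu^j$ with $i+\kappa j<3M$, so $W_0$ has codimension at most $9M^2\#\Wcal$ in $V_0$. If $C_1$ is large, this is less than $d^m$ and less than the bound in Lemma~\ref{hilbert}.

Choose a monic $F_1\in W_0$. Lemma~\ref{hilbert} applies to each irreducible factor of $F_1$ which vanishes at some $P_i$, so the multiples of such a factor form a proper subspace of $W_0$. Choose a monic $F_2\in W_0$ outside these finitely many subspaces. Then $F_0=\gcd(F_1,F_2)$ vanishes at no $P_i$.

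Let $U$ be the $\CC(T)$-span of $W$. For $e<d^m$, the products $B_eF_1$ and $B_eF_2$ lie in $W$. By the Euclidean algorithm in $\CC(T)[X]$, each $X^jF_0$ with $j<d^m$ has the form $Q_1F_1+Q_2F_2$ with $\deg_XQ_1,\deg_XQ_2<d^m$. Hence $X^jF_0\in U$.

It remains to specialize to $T=\tau$. For non-zero $F\in\CC[T,X]$ with $\deg_XF<d^{m+1}$, put
$$\nu(F)=\max\Big\{\|F\|-2M,\ \max_{w\in\Wcal}(M-\ord_wF)\Big\}.$$
This is an integer, at least $-2M$, and $F\in W$ if and only if $\nu(F)\leq0$. We have $\nu(F+F')\leq\max\{\nu(F),\nu(F')\}$ and $\nu((T-\tau)F)=\nu(F)+1$. Choose a basis $E_1,\ldots,E_k\in W$ of $U$ with $\sum\nu(E_i)$ minimal.

The polynomials $E_i(\tau,X)$ are linearly independent over $\CC$. Otherwise some non-trivial $\CC$-linear combination $\sum a_iE_i$ would equal $(T-\tau)E$ for a polynomial $E$, and $\nu(E)<\max_{a_i\neq0}\nu(E_i)$. Replacing an $E_i$ which attains this maximum by $E$ would contradict minimality.

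Consequently, when we write $X^jF_0=\sum q_i(T)E_i$, no $q_i$ has a pole at $\tau$. The element $\sum q_i(\tau)E_i$ of $W$ then agrees with $X^jF_0$ on the line $T=\tau$. The values of the $X^jF_0$, for $j<D'$, at the points $P_i$ span $\CC^{D'}$.
\end{proof}

\section{Proof of Theorems~\ref{first} and~\ref{main}}

Let $K'=K(\tau,\mu_d)$ and $L=K'(\alpha)$, viewed as subfields of $\CC$, and let $D'=[L:K']\leq D$. Let $m$ be the least positive integer with
$$d^m\geq C_1d^2DS\,m^{10}.$$
Then $m\asymp\ell$ and $d^m\ll DS\ell^{10}$, so $N\geq m+3$ if $C$ is large enough. We may assume that $\alpha_0,\ldots,\alpha_m$ are distinct. Fix an integer $1\leq\kappa\leq\ell$, let $R=m+\kappa$, and let $\Wcal$ be the set of itineraries at the $R$-deep places of $L$.

By Lemma~\ref{shallow}, a non-archimedean $R$-deep place has $|c|_v=|\alpha|_v^d>1$, and so lies above a Type II place of $K(\alpha)$. As $[L:K]\leq d^2D'$, we get $\#\Wcal\leq d^2D'S$. Lemma~\ref{surjective} therefore applies to the points $(\tau,\alpha')$, where $\alpha'$ runs over the $D'$ conjugates of $\alpha$ over $K'$.

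The subspace $W\subseteq V$ is defined by the vanishing of the coefficients of $t^iu^j$ in $t^{2M}F_w$, for $w\in\Wcal$ and $i+\kappa j<3M$. Choose a maximal independent set of these equations. Their number $J$ satisfies
$$J\leq3M\left(\frac{3M}{\kappa}+1\right)\#\Wcal\ll\frac{D'S\ell^2}{\kappa}.$$
By \eqref{coefficients}, after multiplication by $d^{6M}$ the equations have coefficients in $\ZZ[\mu_d]$, with all conjugates bounded by some $H\geq 1$ satisfying $\log H\ll\ell$.

By Lemma~\ref{surjective}, the $J$ equations and the $D'$ evaluations together are independent linear forms on $V$. So we may select $J+D'$ of the basis elements $T^aB_e$ on whose span these forms remain independent. A non-zero $F$ in this span which satisfies the $J$ equations cannot vanish at all of the points $(\tau,\alpha')$. If its coordinates lie in $K'$, then its values at these points are conjugate, and so $F(\tau,\alpha)\neq0$.

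Siegel's lemma for the field $\QQ(\mu_d)$ \cite[Chapter~I]{lang} says that $J$ such equations in $J+D'$ unknowns have a non-zero solution in $\ZZ[\mu_d]$ with all conjugates at most
$$C_2\big(C_2(J+D')H\big)^{J/D'},$$
where $C_2$ depends only on $d$. Since $\log(J+D')\ll\ell$, the resulting polynomial $F$ satisfies $\log|F|_v\ll S\ell^3/\kappa$ for all $v$. As $M\asymp\ell$, Lemma~\ref{liouville} gives
$$h(c)\leq3d^{m+\kappa+1}\h_\phi(\alpha)+O\left(\frac{S\ell^2}{\kappa}\right)\leq d^{N+\kappa}\h_\phi(\alpha)+\frac{CS\ell^2}{\kappa}$$
for $C$ large enough. This proves Theorem~\ref{main}.

The first two statements of Theorem~\ref{first} follow on taking $D=\kappa=1$ and enlarging $C$. For the third we may assume that $\epsilon\leq1$, and take
$$\kappa=\max\left\{1,\left\lfloor\frac{\epsilon\ell}{2\log d}\right\rfloor\right\}.$$
Then $\ell^2/\kappa\ll_\epsilon\ell$ and $d^{N+\kappa}\ll_\epsilon(DS)^{1+\epsilon}$. The same choice gives the Lehmer-type bound stated after Theorem~\ref{main}. \qed

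\section{Examples, and the $abc$ conjecture}\label{last}

We first justify the claims of sharpness. Let $c$ be a prime number, and let $\alpha$ be a root of $\phi^k(z)$. This polynomial is Eisenstein at $c$, so $\alpha$ has degree $d^k$. Since $z^d\leq\phi(z)\leq2z^d$ for $z\geq c$, we have $0<\h_\phi(c)\leq2\log c$, and hence
$$0<\h_\phi(\alpha)=d^{-k-1}\h_\phi(c)\leq d^{-k}h(c).$$
For $K=\QQ(\alpha)$ we have $D=1$ and $d^k/2\leq S\leq d^k$. For $K=\QQ$ we have $D=d^k$ and $S=1$. Letting $c\to\infty$ with $k$ fixed shows that the coefficient of $h(c)$ cannot be larger than $1/(DS)$ in either case, whatever function of $D$ and $S$ is subtracted.

Similarly, $X_k-X$ is separable, so for all large integers $c$ there is a point of exact period $k$ and degree at most $d^k$ over $\QQ$. For large $c$ such a point violates the second alternative of Theorem~\ref{main}. So the first alternative also requires $N\geq\log_d(DS)$.

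We turn to Theorem~\ref{abc}. The $abc$ conjecture for $K$ asserts that, for each $\epsilon>0$ and all $A_1,A_2,A_3\in K^*$ with $A_1+A_2+A_3=0$,
\begin{equation}\label{abcineq}
h(A_1:A_2:A_3)\leq(1+\epsilon)\rad(A_1:A_2:A_3)+O_{K,\epsilon}(1).
\end{equation}
Here $\rad$ is the sum of $(\log\operatorname{Norm}v)/[K:\QQ]$ over the finite places $v$ at which the $|A_i|_v$ are not all equal. As in Looper's work \cite{looper2,looper3}, we show that an orbit of small height is equidistributed at the bad places. We then apply \eqref{abcineq} to a cross-ratio built from four consecutive iterates.

\begin{proof}[Proof of Theorem~\ref{abc}]
We may assume that $\mu_d\subset K$. Sums will run over the places of $K$, each extended in one way to $K(\tau)$. Suppose that there is a sequence of pairs $(c,\alpha)\in K^2$, with $\alpha$ wandering, along which $\h_\phi(\alpha)/\max\{h(c),1\}\to0$. By Northcott's theorem, $H=h(\tau)\to\infty$. Fix an integer $Q\geq13$; the symbol $o(\cdot)$ refers to the sequence, with $Q$ fixed.

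Call $v$ deep if it is $2Q^2$-deep. Put $\pi_v=n_v\lambda_v(\tau)/H$ for deep $v$, and $\pi_v=0$ otherwise. Lemma~\ref{shallow} gives $\sum\pi_v=1+o(1)$.

At a deep place $v$ with itinerary $w$, attach to the point $y=\xi\alpha_k$, where $\xi\in\mu_d$ and $k\leq Q^2+2$, the word $(\xi w_k,w_{k+1},w_{k+2},\ldots)$, cut off at a length $J\leq Q$. For two such points, let $e_v(y,y')$ be the length of the common initial segment of their words. Put
$$U_v(y,y')=\big(1-(d-1)e_v(y,y')\big)\lambda_v(\tau)$$
for deep $v$, and $U_v=0$ otherwise. By \eqref{contract} and \eqref{itinerary} at the deep places, and by Lemma~\ref{shallow} at the others,
$$\log|y-y'|_v\leq U_v(y,y')+O_Q(\hlambda_v(\alpha)+\delta_v).$$
If $y$ and $y'$ have different indices $k$, then $y\neq y'$, because $\alpha$ is wandering. The product formula then yields
\begin{equation}\label{defect}
0\leq\sum_vn_v\big|U_v(y,y')-\log|y-y'|_v\big|\leq\sum_vn_vU_v(y,y')+o(H).
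\end{equation}

First take $J=Q$. For a word $x$ of length $|x|\leq Q$, let $p_v(x)$ be the proportion of indices $0\leq k<Q^2$ for which the word of $\alpha_k$ begins with $x$. The mean of $e_v(\alpha_k,\alpha_l)$ over all $k,l<Q^2$ is
$$\sum_{1\leq|x|\leq Q}p_v(x)^2=\frac{1-d^{-Q}}{d-1}+\sum_{1\leq|x|\leq Q}\big(p_v(x)-d^{-|x|}\big)^2,$$
and the pairs with $k=l$ contribute $1/Q$ to this mean. Summing \eqref{defect} over the other pairs gives
\begin{equation}\label{equi}
\sum_v\pi_v\sum_{1\leq|x|\leq Q}\big(p_v(x)-d^{-|x|}\big)^2\leq\frac2Q+o(1).
\end{equation}
Consider a fixed function of $w_k,\ldots,w_{k+12}$, averaged over $k<Q^2$ and over $v$ with weights $\pi_v$. By \eqref{equi} and the Cauchy--Schwarz inequality, this average differs by $O(Q^{-1/2})+o(1)$ from the expectation for independent uniform letters.

Now take $J=10$, and fix $\zeta\in\mu_d\setminus\{1\}$. For $k<Q^2$, put
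$$(y_0,y_1,y_2,y_3)=(\alpha_k,\ \alpha_{k+1},\ \zeta\alpha_{k+2},\ \alpha_{k+3}).$$
The three non-zero numbers
$$A_1=(y_0-y_1)(y_2-y_3),\quad A_2=(y_0-y_2)(y_3-y_1),\quad A_3=(y_0-y_3)(y_1-y_2)$$
have sum zero. Let $\mathcal{E}_k$ be the sum of the middle term of \eqref{defect} over the six pairs $(y_i,y_j)$. With uniform letters, each pair of words agrees to length $l$ with probability $d^{-l}$, since each successive condition prescribes a new letter. So the mean of $\mathcal{E}_k/H$ is at most $6d^{-10}+O(Q^{-1/2})+o(1)$.

At a finite deep place we have $|\tau|_v=|\alpha|_v>1$, so such a place contributes at most $n_v\lambda_v(\tau)$ to the radical. Any other finite place contributes only if some $y_i-y_j$ is not a unit there. Thus
\begin{equation}\label{radical}
\rad(A_1:A_2:A_3)\leq H+\mathcal{E}_k.
\end{equation}
Let $f_v$ be the least of the sums $e_v(y_i,y_j)+e_v(y_{i'},y_{j'})$ over the three partitions of $\{0,1,2,3\}$ into two pairs. By the definition of $\mathcal{E}_k$,
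\begin{equation}\label{crossheight}
h(A_1:A_2:A_3)\geq H\sum_v\pi_v\big(2-(d-1)f_v\big)-\mathcal{E}_k.
\end{equation}

To compute $f_v$, group the four words by their first $l$ letters, for $1\leq l\leq 10$. A level $l$ at which all four agree adds $2$ to each of the three sums, and a level at which exactly three agree adds $1$ to each. The remaining levels can add only to one and the same sum. Hence $f_v$ is the sum of the common lengths of the four triples, minus twice the common length of all four words.

Taking $k=0$ for ease of notation, the four words are
$$(w_0,w_1,w_2,\ldots),\quad(w_1,w_2,w_3,\ldots),\quad(\zeta w_2,w_3,w_4,\ldots),\quad(w_3,w_4,w_5,\ldots).$$
With uniform letters, the probabilities of agreement to length $l$ are as follows. Each zero arises because agreement would force $\zeta=1$.
$$\begin{array}{c|ccc}
\text{indices}&l=1&l=2&l\geq3\\ \hline
0,1,2&d^{-2}&0&0\\
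1,2,3&d^{-2}&0&0\\
0,2,3&d^{-2}&d^{-4}&0\\
0,1,3&d^{-2}&d^{-4}&d^{-l-2}\\
0,1,2,3&d^{-3}&0&0
\end{array}$$
The expectation of $(d-1)f_v$ is therefore at most
$$(d-1)\left(\frac4{d^2}+\frac1{d^4}+\frac1{d^3(d-1)}-\frac2{d^3}\right).$$
This equals $15/16$ for $d=2$, and is at most $4(d-1)/d^2\leq8/9$ for $d\geq3$.

Insert \eqref{radical} and \eqref{crossheight} into \eqref{abcineq} with $\epsilon=1/100$, average over $k$, divide by $H$, and pass to the limit. We obtain
$$\frac{17}{16}-\frac{6}{2^{10}}\leq\frac{101}{100}\left(1+\frac{6}{2^{10}}\right)+O(Q^{-1/2}).$$
The left side exceeds $1.05$, while the first term on the right is less than $1.02$. This is a contradiction for large $Q$.
\end{proof}

\end{document}
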